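\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent
 {\bf Definition \theTheorem}\ }{\medskip}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\qed\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Fields}{{\cal F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Fields of Transcendence Degree One Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every characteristic, isomorphism of fields of transcendence
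degree one is a universal essentially countable Borel equivalence relation.
This lowers the degree 13 of Thomas and Velickovic to the least possible value.
\end{abstract}

An equivalence relation $E$ on a standard Borel space is {\em Borel reducible}
to another one, $E'$, if there is a Borel map $f$ with
$xEy\Leftrightarrow f(x)E'f(y)$. We call $E$ {\em essentially countable} if it
is Borel reducible to a Borel equivalence relation with countable classes, and
{\em universal} if, in addition, every such relation is Borel reducible to $E$.
Isomorphism of algebraic extensions of a prime field is far from universal,
since such a field is determined by the set of polynomials that have a root in it.

How many transcendentals does it take to make the isomorphism problem for fields
universal? Hjorth and Kechris \cite{hk} observed that isomorphism of fields of
finite transcendence degree is essentially countable, and conjectured that it is
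universal. Thomas and Velickovic \cite{tv} proved the conjecture with fields of
characteristic zero and transcendence degree 13, leaving the smaller degrees open.
For torsion-free abelian groups, by contrast, the complexity increases strictly
with the rank \cite{thomas}. Ho, Knight and Miller \cite{hkm} returned to this
comparison and gave computable reductions from fields of degree $r$ to fields of
degree $r+1$. As far as we know, it has remained open at which degree the
complexity stops increasing.

Theorem \ref{theorem} shows that it stops at degree one, in every
characteristic. The same construction shows that embeddability between fields of
transcendence degree one is a complete $K_\sigma$ quasi-order.

The idea comes from the construction by Marker and Steinhorn \cite{ms} of a
countable rigid non-Archimedean real closed field, since extended in \cite{lange}
and \cite{gms}. They show that a cell can always be shrunk until a given definable
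map is either the identity on it or moves it off itself, and they use this to
dispose of all unwanted symmetries in countably many steps. We prove the same
dichotomy with places in the role of orderings (Lemma \ref{main}), and use it to
dispose of all symmetries outside a prescribed free group. Two further devices are
borrowed. Recording information by adjoining radicals of different prime degrees
goes back to Fried and Koll\'ar \cite{fk} and Friedman and Stanley \cite{fs}. The
free groups that we use in positive characteristic are nonarchimedean Schottky
groups inside quaternion algebras, as in Ihara \cite{ihara}.

\section{Preliminaries}

Let $p$ be zero or a prime, and let $k$ be the algebraic closure of the prime
field of characteristic $p$. If $p=0$, the expression $p^a$ is to be read as $1$.
Let $\Omega_r$ be an algebraic closure of $k(t_1,\dots,t_r)$, and put
$\Omega=\Omega_1$. We write $\Fields_{p,r}$ for the set of subfields of $\Omega_r$
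of transcendence degree $r$ over the prime field. It is an open subset of the
compact space of all subfields of $\Omega_r$. For $r\ge1$ one can pass in a Borel
way between this coding and the coding by fields with universe $\mathbb N$, so it
does not matter which is used.

Let $\Gamma$ be the free group on two generators. We quote three results of
descriptive set theory.
\begin{itemize}
\item (Dougherty--Jackson--Kechris \cite{djk}) The relation ``$\gamma A=B$ for some
$\gamma\in\Gamma$'' on subsets of $\Gamma$ is a universal countable Borel
equivalence relation.

\item (Louveau--Rosendal \cite{lr}) The relation ``$\gamma A\subseteq B$ for some
$\gamma\in\Gamma$'' on subsets of $\Gamma$ is a {\em complete} $K_\sigma$
quasi-order. That is, it is $K_\sigma$, and every $K_\sigma$ quasi-order on a
Polish space is Borel reducible to it.

\item (Kechris \cite{kechris}) The orbit equivalence relation of a Borel action of
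a locally compact Polish group is essentially countable.
\end{itemize}

A {\em function field} is a subfield $N$ of $\Omega$ that is finitely generated and
of transcendence degree one over $k$. A {\em place} of a field $M$ with
$k\subset M\subseteq\Omega$ is a valuation ring $z$ of $M$ with
$k\subset z\ne M$. Its residue field is $k$, and $f(z)\in k\cup\{\infty\}$ denotes
the value of $f\in M$ at $z$. For a place of a function field, $\ord_z$ is the
valuation with value group $\Z$. ``Almost all'' means all but finitely many.
The algebra we need is standard (see \cite{stich}, \cite{mumford} and
\cite[Chapters III and V]{silverman}):
\begin{itemize}
\item (extension) A place of a subfield extends to every larger subfield of $\Omega$.

\item (Kummer theory) Let $M\supseteq k$ be a field and $\ell\ne p$ a prime. If $W$
is a subgroup of $M^\times$ containing $M^{\times\ell}$, then $M(W^{1/\ell})$ is an
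abelian extension of exponent dividing $\ell$, and $W$ is exactly the set of
elements of $M^\times$ that become $\ell$th powers in it. Every cyclic extension of
$M$ of degree $\ell$ is obtained by adjoining an $\ell$th root.

\item (generic zeros) If $N$ is a function field and $g\in N\setminus k$, then for
almost all places $z$ of $N$ the number $\ord_z(g-g(z))$ is the inseparable degree
of $N/k(g)$. In particular it has no prime factor other than $p$.

\item (divisibility) The group of divisor classes of degree zero of a function
field is divisible.

\item (supersingular curves) If $p>0$, there is an elliptic curve $E$ over $k$ such
that $\End(E)$ is additively isomorphic to $\Z^4$. For a prime $q\neq p$, an
endomorphism that kills $E[q^n]$ is divisible by $q^n$. By counting, the map
$\End(E)/q^n\to\End(E[q^n])\cong M_2(\Z/q^n)$ is therefore bijective. If
$\alpha\in\End(E)$ has degree prime to $p$, then $k(E)$ is Galois over
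$\alpha^*k(E)$ with group $\ker\alpha$.
\end{itemize}

\section{Construction of a universal family of fields}

We first recall the known upper bounds. They show that neither the degree nor the
complexity in our theorem can be improved.

\begin{Proposition}\label{upper}
On $\Fields_{p,r}$, isomorphism is essentially countable and embeddability is
$K_\sigma$. If $r=0$, isomorphism is not universal.
\end{Proposition}

\begin{Proof}
The Polish group $G=\Aut(\Omega_r)$ is locally compact, because the pointwise
stabilizer of $t_1,\dots,t_r$ is compact and open. Every embedding between members
of $\Fields_{p,r}$ extends to an element of $G$. Thus isomorphism is the orbit
equivalence relation of $G$, and Kechris's theorem applies. Embeddability is the
projection of the closed set $\{(\sigma,K,K'):\sigma K\subseteq K'\}$ in the
$\sigma$-compact space $G\times\Fields_{p,r}^2$. If $r=0$, then $G$ is compact, so
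isomorphism is Borel reducible to equality of reals and is not universal.
\end{Proof}

\begin{Theorem}\label{theorem}
Let $p$ be zero or a prime and let $r\ge1$. There is a Borel map $A\mapsto K_A$
from subsets of $\Gamma$ to $\Fields_{p,r}$ such that
\begin{enumerate}
\item[\rm(i)] $K_A$ embeds in $K_B$ if and only if $\gamma A\subseteq B$ for some
$\gamma\in\Gamma$;
\item[\rm(ii)] $K_A\cong K_B$ if and only if $\gamma A=B$ for some $\gamma\in\Gamma$.
\end{enumerate}
Hence, on $\Fields_{p,r}$, isomorphism is universal and embeddability is a complete
$K_\sigma$ quasi-order.
\end{Theorem}

The last sentence follows from (i), (ii), Proposition \ref{upper} and the results
quoted above. The essential case is $r=1$. All the fields $K_A$ will then be abelian
extensions of one field $L$ on which $\Gamma$ acts, and $A$ will be recorded by the
places of $L$ that ramify.

Let $F$ be a function field and $\Pi$ a finite nonempty set of primes with
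$p\notin\Pi$; both will be chosen in Lemma \ref{free}. Fix $q\in\Pi$. A
{\em $\Pi$-number} is a positive integer all of whose prime factors lie in $\Pi$.
The {\em $\Pi$-closure} of a field $M$ with $k\subseteq M\subseteq\Omega$ is the
smallest subfield of $\Omega$ that contains $M$ and is closed under taking $m$th
roots for all $m\in\Pi$. By Kummer theory it is Galois over $M$, the degree of each
finite subextension is a $\Pi$-number, and it contains every abelian extension of
$M$ whose degree is a $\Pi$-number.

Let $L$ be the $\Pi$-closure of $F$, and let $V$ be the set of places of $L$.

\begin{Definition}
A {\em level} is a finite extension of $F$ inside $L$. A {\em cell} is a set of the
form
$$C(N,z)=\{O\in V: O\cap N=z\},$$
where $N$ is a level and $z$ is a place of $N$.
\end{Definition}

Cells are nonempty, there are countably many of them, and they form a basis for a
Hausdorff topology on $V$. An automorphism $\gamma$ of $L$ acts on $V$ by the
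homeomorphism $O\mapsto\gamma O$. More generally, let $\psi:L\to L$ be a field
embedding. Then $\psi(k)=k$ and $L$ is algebraic over $\psi(L)$, so
$$\psi^*(O)=\psi^{-1}(O)$$
defines a surjection $\psi^*:V\to V$. It is continuous, since $\psi^*(O)\cap N$
depends only on the restriction of $O$ to a level containing $\psi(N)$.

The proof turns on the following analog of the main lemma of \cite{ms}.

\begin{Lemma}\label{main}
Let $\psi:L\to L$ be a field embedding and let $C$ be a cell. Either $\psi^*$ is
the identity on all of $V$, or there is a cell $C'\subseteq C$ with
$\psi^*(C')\cap C'=\emptyset$.
\end{Lemma}

We need three other lemmas. The first supplies the symmetries that we want to keep.

\begin{Lemma}\label{free}
One can choose $F$, $\Pi$, an action of $\Gamma$ on $L$ by automorphisms, and a
nonempty open set $D\subseteq V$ so that the sets $\gamma D$, for
$\gamma\in\Gamma$, are pairwise disjoint.
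\end{Lemma}

The second recognizes $L$ inside the fields that we build.

\begin{Lemma}\label{recognize}
Let $K$ be an abelian extension of $L$ whose finite subextensions have degree prime
to $q$. If $u\in K$ and $u-c$ is a $q$th power in $K$ for every $c\in k$, then
$u\in L$.
\end{Lemma}

The third lets us record open sets by radicals. For $O\in V$, let $v_O$ be the
corresponding valuation of $L$, normalized so that $v_O(F^\times)=\Z$. On a level
$N$ it equals $\ord_{O\cap N}/e$, where the ramification index $e$ is a
$\Pi$-number. Hence the value group $v_O(L^\times)$ is the ring $\Z[1/\Pi]$ of
rationals whose denominators are $\Pi$-numbers. For a prime
$\ell\notin\Pi\cup\{p\}$ and $f\in L^\times$, put
$$\supp_\ell f=\{O\in V: v_O(f)\notin\ell\, v_O(L^\times)\}.$$
This does not depend on the normalization, so
$\supp_\ell(\gamma f)=\gamma(\supp_\ell f)$ for every automorphism $\gamma$ of $L$.

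\begin{Lemma}\label{support}
Let $\ell$ range over the primes outside $\Pi\cup\{p\}$.
\begin{enumerate}
\item[\rm(a)] For every $\ell$, every open $S\subseteq V$ and every $O\in S$, there
is $f\in L^\times$ with $O\in\supp_\ell f\subseteq S$.
\item[\rm(b)] If $\psi:L\to L$ is an embedding, then for all sufficiently large
$\ell$ we have $\supp_\ell\psi(f)=(\psi^*)^{-1}(\supp_\ell f)$ for every
$f\in L^\times$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{theorem} from the lemmas}

Suppose first that $r=1$, and fix the data given by Lemma \ref{free}. Let
$\ell_0<\ell_1<\cdots$ be the primes outside $\Pi\cup\{p\}$. Let $C_0,C_1,\dots$
list the cells contained in $D$, each of them infinitely often. For
$A\subseteq\Gamma$ and $X\subseteq V$, write $AX=\bigcup_{\gamma\in A}\gamma X$.
Define open sets
$$S_{2n}(A)=\Gamma C_n,\qquad S_{2n+1}(A)=AD,$$
and groups
$$W_n(A)=\{f\in L^\times:\supp_{\ell_n}f\subseteq S_n(A)\}.$$
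Let $K_A\subseteq\Omega$ be generated over $L$ by the $\ell_n$th roots of the
elements of $W_n(A)$, for all $n$. Then $K_A/L$ is abelian, and its finite
subextensions have degree prime to $q$. The primes $\ell_n$ are distinct and
$W_n(A)$ contains $L^{\times\ell_n}$, so Kummer theory gives
\begin{equation}\label{kummer}
L^\times\cap K_A^{\times\ell_n}=W_n(A).
\end{equation}

Because the translates of $D$ are disjoint, $\{A:f\in W_n(A)\}$ is closed for each
$f$ and $n$. Membership of a given element of $\Omega$ in $K_A$ is a countable
disjunction of finite conjunctions of such conditions. Thus $A\mapsto K_A$ is Borel.

If $A\subseteq B$, then $K_A\subseteq K_B$. For $\gamma\in\Gamma$ we have
$\gamma W_n(A)=W_n(\gamma A)$, so any extension of $\gamma$ to $\Omega$ maps $K_A$
onto $K_{\gamma A}$. This proves the ``if'' parts of (i) and (ii).

Conversely, let $\varphi:K_A\to K_B$ be an embedding. If $u\in L$, then $u-c$ is a
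$q$th power for all $c\in k$. As $\varphi(k)=k$, the same holds for $\varphi(u)$ in
$K_B$, and Lemma \ref{recognize} gives $\varphi(u)\in L$. So $\varphi$ restricts to
an embedding $\psi:L\to L$. We claim that
\begin{equation}\label{pull}
(\psi^*)^{-1}(S_n(A))\subseteq S_n(B)\quad\hbox{for all sufficiently large }n.
\end{equation}
Suppose $\psi^*(O)\in S_n(A)$. By Lemma \ref{support}(a) there is $f\in W_n(A)$ with
$\psi^*(O)\in\supp_{\ell_n}f$. Since $f$ is an $\ell_n$th power in $K_A$, its image
$\psi(f)$ is an $\ell_n$th power in $K_B$. By (\ref{kummer}), $\psi(f)\in W_n(B)$.
For large $n$, Lemma \ref{support}(b) now gives
$O\in\supp_{\ell_n}\psi(f)\subseteq S_n(B)$, as claimed.

Each cell in $D$ was listed infinitely often, so the even instances of (\ref{pull})
yield
\begin{equation}\label{cells}
(\psi^*)^{-1}(C)\subseteq\Gamma C\quad\hbox{for every cell }C\subseteq D.
\end{equation}
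In particular, the nonempty open set $(\psi^*)^{-1}(D)$ lies in $\Gamma D$. Hence
there are $\gamma\in\Gamma$ and a cell $C\subseteq D$ with
$\psi^*(\gamma C)\subseteq D$. Let
$$\chi=(\gamma^{-1}\psi)^*,\qquad\hbox{so that}\qquad\chi(O)=\psi^*(\gamma O).$$

Suppose that $\chi$ is not the identity on $V$. By Lemma \ref{main} we can shrink
$C$ to a cell $C'$ with $\chi(C')\cap C'=\emptyset$. Take $O\in C'$, and choose a
cell $C''\subseteq D$ that contains $\chi(O)$ but not $O$. By (\ref{cells}) we have
$\gamma O\in\Gamma C''$, and so $O\in\Gamma C''$. But $O\in D$, and the translates
of $D$ are disjoint. This forces $O\in C''$, a contradiction.

Thus $\psi^*$ acts on $V$ as $\gamma^{-1}$. An odd instance of (\ref{pull}) now says
that $\gamma AD\subseteq BD$, and therefore $\gamma A\subseteq B$. This proves (i).
If $\varphi$ is an isomorphism, the same reasoning applies to $\varphi^{-1}$. Then
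$\psi$ is an automorphism of $L$ and $(\psi^{-1})^*$ acts as $\gamma$, so
(\ref{pull}) for $\varphi^{-1}$ gives $\gamma^{-1}B\subseteq A$. This proves (ii).

For $r>1$ we use the fields $K_A(t_2,\dots,t_r)$. By unique factorization, an
element of $K_B(t_2,\dots,t_r)$ that is a $q^n$th power for every $n$ lies in $K_B$.
So any embedding of $K_A(t_2,\dots,t_r)$ in $K_B(t_2,\dots,t_r)$ maps $L$ into
$K_B$. It then maps $K_A$ into $K_B$, since $K_A$ is algebraic over $L$ and $K_B$ is
algebraically closed in $K_B(t_2,\dots,t_r)$. In the same way an isomorphism
restricts to an isomorphism. Thus (i) and (ii) carry over.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{main}}

There are two cases.

\medskip\noindent{\bf Case 1}\enspace Some $O\in C$ has $\psi^*(O)\ne O$.

Since $\psi^*$ is continuous and $V$ is Hausdorff, a small enough cell around $O$
serves as $C'$.

\medskip\noindent{\bf Case 2}\enspace $\psi^*$ fixes every point of $C$.

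We show that for each $f\in L\setminus k$ there are $a,b\ge0$ with
\begin{equation}\label{frob}
\psi(f)^{p^a}=f^{p^b}.
\end{equation}
It follows that $f\in O\Leftrightarrow\psi(f)\in O$ for all $f\in L$ and $O\in V$,
so that $\psi^*$ is the identity.

Let $\tau$ be the restriction of $\psi$ to $k$. If $O\in C$, then $\psi$ maps the
maximal ideal of $O$ into itself. Applying this to $y-y(O)$, we obtain
\begin{equation}\label{values}
\psi(y)(O)=\tau(y(O))\quad\hbox{for all }O\in C\hbox{ and }y\in O.
\end{equation}
Fix $O_0\in C$. Replacing $f$ by $1/f$ if necessary, assume that $f\in O_0$. Put
$g=\psi(f)$, which is not in $k$. Choose a level $N$ containing $f$ and $g$ such
that $C(N,O_0\cap N)\subseteq C$.

Let $c\in k$ with $c\ne f(O_0)$, and take $y\in L$ with $y^q=f-c$. Then $y$ is a
unit of $O_0$, and $\psi(y)^q=g-\tau(c)\in N$. We claim that $\psi(y)\in N(y)$. If
not, there is $\rho\in\Gal(L/N(y))$ with $\rho(\psi(y))=\zeta\psi(y)$, where
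$\zeta\ne1$ is a $q$th root of unity. The place $O_1=\rho^{-1}O_0$ agrees with $O_0$
on $N$, so it lies in $C$. Moreover,
$$y(O_1)=y(O_0)\ne0\qquad\hbox{and}\qquad\psi(y)(O_1)=\zeta\cdot\psi(y)(O_0).$$
This contradicts (\ref{values}) and proves the claim. By Kummer theory, for every
$c\ne f(O_0)$ there is an integer $j$ with
\begin{equation}\label{class}
g-\tau(c)\in(f-c)^jN^{\times q}.
\end{equation}

For almost all places $z$ of $N$, both $f$ and $g$ are finite at $z$, we have
$g(z)\ne\tau(f(O_0))$, and $\ord_z(g-g(z))$ is prime to $q$. For such a $z$, apply
(\ref{class}) with $c=\tau^{-1}(g(z))$. It gives $\ord_z(f-c)\ne0$, so $f(z)=c$.
Thus
$$g(z)=\tau(f(z))\quad\hbox{for almost all places $z$ of $N$.}$$

Let $P(X,Y)$ be an irreducible polynomial over $k$ with $P(f,g)=0$. Almost all
points of the curve $P=0$ have the form $(f(z),g(z))$. So for almost all $c\in k$
the only root of $P(c,Y)$ is $\tau(c)$. The number of distinct roots of $P(c,Y)$
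is, for almost all $c$, the separable degree of $g$ over $k(f)$. Hence that degree
is one, and $g^{p^a}=R(f)$ for some $a\geq0$ and some nonconstant $R\in k(X)$.

Now $R(c)=\tau(c)^{p^a}$ for almost all $c$. Therefore the identities
$$R(XY)=R(X)R(Y),\qquad R(X+Y)=R(X)+R(Y)$$
hold on a Zariski dense subset of $k^2$, and so hold identically. By the first, $R$
has no zeros or poles outside $\{0,\infty\}$, and $R=X^m$ for some integer $m\ne0$.
By the second, $m=p^b$ for some $b\geq0$. This is (\ref{frob}).
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{free}}

\medskip\noindent{\bf Case 1}\enspace $p=0$.

Let $F=k(t)$ and $\Pi=\{2\}$. By the classical theorem of Sanov, the substitutions
$t\mapsto t+2$ and $t\mapsto t/(2t+1)$ freely generate a subgroup of
${\rm PGL}_2(\Q)$. Extend each of them to an automorphism of $L$. Since $\Gamma$ is
free, this defines an action of $\Gamma$. A nonidentity element of ${\rm PGL}_2(\Q)$
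fixes no algebraic number of degree three. So we may take $D=C(F,z)$, where $z$ is
the place at which $t$ has the value $\sqrt[3]{2}$.

\medskip\noindent{\bf Case 2}\enspace $p>0$.

Let $E$ be a supersingular elliptic curve over $k$, let $F=k(E)$, and let $q\ne p$
be a prime. Let $T$ be the group of sequences $(x_n)_{n\ge0}$ of points of $E(k)$ of
$q$-power order with $qx_{n+1}=x_n$, in the inverse limit topology. This is the
rational Tate module, so $T\cong\Q_q^2$. By the facts in \S1, $\End(E)$ acts on $T$
through a dense subring of $M_2(\Z_q)$.

Choose pairwise disjoint nonempty clopen sets $X_1^+,X_1^-,X_2^+,X_2^-$ in
$\Proj^1(\Q_q)$ whose union has nonempty complement $D_0$. For $i=1,2$ there is a
nonsingular matrix $a_i\in M_2(\Z_q)$ that maps the complement of $X_i^-$ into
$X_i^+$. Indeed, take eigenlines in $X_i^+$ and $X_i^-$, with eigenvalues $1$ and a
high power of $q$ respectively, and clear denominators. By compactness, every matrix
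close enough to $a_i$ has the same property. By the Chinese remainder theorem we can
therefore find $\alpha_i\in\End(E)$ such that $\alpha_i\equiv1\pmod p$ and
$$\alpha_i(\Proj^1(\Q_q)\setminus X_i^-)\subseteq X_i^+,\qquad\hbox{whence}\qquad
\alpha_i^{-1}(\Proj^1(\Q_q)\setminus X_i^+)\subseteq X_i^-.$$
By induction on length, a reduced word that begins with $\alpha_i^{\pm1}$ maps $D_0$
into $X_i^\pm$. In particular, every nonempty reduced word moves $D_0$ off itself.

The degree is an integral quadratic form on $\End(E)$, so
$\deg\alpha_i\equiv1\pmod p$. Let $\Pi$ be the set of primes dividing
$q\deg\alpha_1\deg\alpha_2$. Then $p\notin\Pi$.

Let $P_0\in E(F)$ be the generic point, so that $F=k(P_0)$, and choose
$P_n\in E(\Omega)$ with $qP_{n+1}=P_n$. Each extension $k(P_{n+1})/k(P_n)$ is abelian
of degree $q^2$, so each $k(P_n)$ is a level. The points $\alpha_iP_n$ are again
generic, and $q\alpha_iP_{n+1}=\alpha_iP_n$. Hence there is a $k$-embedding of
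$\bigcup_n k(P_n)$ in $\Omega$ that sends $P_n$ to $\alpha_iP_n$ for all $n$. Extend
it to an automorphism $g_i$ of $\Omega$. The field $F$ is an abelian extension of
$g_i(F)=k(\alpha_iP_0)$ of degree $\deg\alpha_i$, which is a $\Pi$-number. So $F$ and
$g_i(F)$ have the same $\Pi$-closure, that is, $g_i(L)=L$. Let the free generators
$\gamma_1,\gamma_2$ of $\Gamma$ act on $L$ as $g_1^{-1},g_2^{-1}$.

For $O\in V$, let $P_n(O)\in E(k)$ be the reduction of $P_n$ at $O$. Since $k$ is a
union of finite fields, $E(k)$ is a torsion group. Let $\theta(O)\in T$ be the
sequence of $q$-primary components of the points $P_n(O)$. The map $\theta:V\to T$
is continuous, because $P_n(O)$ depends only on $O\cap k(P_n)$. It is surjective,
because an element of $T$ determines compatible places of the fields $k(P_n)$, and
their union extends to a place of $L$. Finally,
$$P_n(\gamma_iO)=(g_iP_n)(O)=\alpha_i(P_n(O)),$$
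so $\theta(\gamma_iO)=\alpha_i\theta(O)$. Let $D$ be the set of all $O$ such that
$\theta(O)$ is nonzero and spans a line belonging to $D_0$. Then $D$ is open and
nonempty, and $\gamma D\cap D=\emptyset$ for all $\gamma\ne1$.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{recognize}}

The argument is of the kind used for Weissauer's theorem on Hilbertian fields
(compare \cite[\S13.9]{fj}). Suppose $u\notin L$, and let $M=L(u)$. This is a
nontrivial finite Galois extension of $L$. Choose a level $N_0$ that contains the
coefficients of the minimal polynomial of $u$ over $L$, and is so large that all
roots of that polynomial lie in $N=N_0(u)$. Then $N/N_0$ is Galois of degree $[M:L]$,
and restriction identifies $\Gal(M/N)$ with $\Gal(L/N_0)$.

Let $c\in k$, and take $x\in K$ with $x^q=u-c$. The degree $[M(x):M]$ is $1$ or $q$,
and it is prime to $q$, so $x\in M$. By the identification above, $N(x)=NN_1$ for a
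cyclic extension $N_1/N_0$ of degree $1$ or $q$. Kummer theory gives
$u-c\in hN^{\times q}$ for some $h\in N_0^\times$. Fix a nonidentity
$\rho\in\Gal(N/N_0)$. As $\rho(h)=h$, we conclude that
$$\frac{u-c}{\rho(u)-c}\in N^{\times q}\quad\hbox{for every }c\in k.$$
On the other hand, $\rho(u)\neq u$. So at almost every place $z$ of $N$ the functions
$u$ and $\rho(u)$ have distinct finite values, and $\ord_z(u-u(z))$ is prime to $q$.
For such a $z$ and $c=u(z)$, the displayed quotient has order prime to $q$ at $z$.
This is a contradiction.
\qed

\medskip
\noindent{\bf Proof of Lemma \ref{support}}

(a) Choose a level $N$ with $C(N,O\cap N)\subseteq S$. By weak approximation there is
$h\in N$ that is a unit at $O\cap N$ and has a simple zero at some other place. Then
$N'=N(h^{1/q})$ is a level of degree $q$ over $N$, in which $O\cap N$ has $q$ distinct
extensions. Let $z=O\cap N'$, and let $z'$ be another of these extensions. By
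divisibility, some $f\in N'$ has divisor $z-z'+\ell\Delta$ for a divisor $\Delta$. On
$N'$, each of our valuations is the order at a place divided by a $\Pi$-number. Hence
$$\supp_\ell f=C(N',z)\cup C(N',z').$$
This set contains $O$ and is contained in $S$.

(b) Let $N$ be the level generated by $F$ and $\psi(F)$, and let $d=[N:\psi(F)]$.
Take $O\in V$ and put $O'=\psi^*(O)$. The rank one valuations $v_O\circ\psi$ and
$v_{O'}$ have the same valuation ring, so $v_O\circ\psi=\lambda v_{O'}$ for some
$\lambda>0$. Evaluating at a uniformizer of $O'\cap F$ gives $\lambda=e'/e$, where
$e'$ and $e$ are the ramification indices of $O\cap N$ over $\psi(F)$ and over $F$.
Here $e'\le d$, and $e$ is a $\Pi$-number. So if $\ell>d$, then $\lambda$ is an
$\ell$-adic unit. In that case $v_O(\psi(f))\in\ell\,\Z[1/\Pi]$ if and only if
$v_{O'}(f)\in\ell\,\Z[1/\Pi]$.
\qed

\section{Remarks and Questions}

\begin{enumerate}
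\item By Theorem \ref{theorem}, the isomorphism relations on the spaces
$\Fields_{p,r}$ with $r\ge1$ are all Borel reducible to one another, across degrees
and across characteristics. Isomorphism of torsion-free abelian groups of any finite
rank is Borel reducible to each of them.

\item For algebraic extensions of a prime field, bi-embeddability coincides with
isomorphism. With one transcendental it is strictly more complicated. Indeed, by
Theorem \ref{theorem} every $K_\sigma$ equivalence relation is Borel reducible to it.
This includes eventual equality on sequences of elements of Cantor space, which is
not essentially countable \cite{kl}.

\item Marker and Steinhorn intersect a decreasing sequence of cells to obtain a single
type with no symmetries. One cannot do exactly that here, since every $O\in V$ is
fixed by its inertia group in $\Gal(L/F)$, which is nontrivial. This is why we keep
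all the cells in $D$, and give each of them its own infinite set of primes.

\item When $p>0$, the group of $k$-automorphisms of a function field is locally
finite, so $\Gamma$ cannot act faithfully on $F$ over $k$ as it does when $p=0$. The
supersingular curve is used to make $\Gamma$ act by correspondences, which become
automorphisms only on passing to $L$.

\item Our fields contain $k$, so none of them can be ordered, and the construction
depends on choosing which radicals to leave out. Is there an $r$ for which isomorphism
of real closed fields of transcendence degree $r$ is universal?

\item The reductions from degree $r$ to degree $1$ that we obtain pass through
Kechris's theorem, and we make no claim that they are effective. Is there a Turing
computable embedding, in the sense used in \cite{hkm}, of the fields of characteristic
zero and transcendence degree two into those of transcendence degree one?
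\end{enumerate}

\begin{thebibliography}{99}

\bibitem{djk} R. Dougherty, S. Jackson and A. S. Kechris, The structure of hyperfinite
Borel equivalence relations, {\em Trans. Amer. Math. Soc.} 341 (1994), 193--225.

\bibitem{fk} E. Fried and J. Koll\'ar, Automorphism groups of fields, in {\em Universal
Algebra (Esztergom, 1977)}, Colloq. Math. Soc. J\'anos Bolyai 29, North-Holland, 1982.

\bibitem{fj} M. Fried and M. Jarden, {\em Field Arithmetic}, third edition, Springer, 2008.

\bibitem{fs} H. Friedman and L. Stanley, A Borel reducibility theory for classes of
countable structures, {\em J. Symbolic Logic} 54 (1989), 894--914.

\bibitem{gms} D. Ghioca, D. Marker and C. Steinhorn, Finding suitably generic points on
curves with an application to the construction of rigid real closed fields,
arXiv:2608.18652.

\bibitem{hk} G. Hjorth and A. S. Kechris, Borel equivalence relations and
classifications of countable models, {\em Ann. Pure Appl. Logic} 82 (1996), 221--272.

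\bibitem{hkm} M.-C. Ho, J. Knight and R. Miller, Torsion-free abelian groups of finite
rank and fields of finite transcendence degree, preprint, 2024.

\bibitem{ihara} Y. Ihara, On discrete subgroups of the two by two projective linear
group over $\mathfrak p$-adic fields, {\em J. Math. Soc. Japan} 18 (1966), 219--235.

\bibitem{kechris} A. S. Kechris, Countable sections for locally compact group actions,
{\em Ergodic Theory Dynam. Systems} 12 (1992), 283--295.

\bibitem{kl} A. S. Kechris and A. Louveau, The classification of hypersmooth Borel
equivalence relations, {\em J. Amer. Math. Soc.} 10 (1997), 215--242.

\bibitem{lange} M. Lange, Some more rigid real closed fields, arXiv:2608.16766.

\bibitem{lr} A. Louveau and C. Rosendal, Complete analytic equivalence relations,
{\em Trans. Amer. Math. Soc.} 357 (2005), 4839--4866.

\bibitem{ms} D. Marker and C. Steinhorn, Rigid real closed fields, arXiv preprint, 2024.

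\bibitem{mumford} D. Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

\bibitem{silverman} J. H. Silverman, {\em The Arithmetic of Elliptic Curves}, second
edition, Springer, 2009.

\bibitem{stich} H. Stichtenoth, {\em Algebraic Function Fields and Codes}, second
edition, Springer, 2009.

\bibitem{thomas} S. Thomas, The classification problem for torsion-free abelian groups
of finite rank, {\em J. Amer. Math. Soc.} 16 (2003), 233--258.

\bibitem{tv} S. Thomas and B. Velickovic, On the complexity of the isomorphism relation
for fields of finite transcendence degree, {\em J. Pure Appl. Algebra} 159 (2001),
347--363.

\end{thebibliography}

\end{document}
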